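\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[left=1.0in,right=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\OO{\mathcal{O}}
\def\bM{\mathbf{M}}
\def\tX{\widetilde{X}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\Ku{\mathcal{K}\!u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{ThmInt}{Theorem}
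\renewcommand{\theThmInt}{\Alph{ThmInt}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Set}[Thm]{Setup}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Enriques surfaces among all surfaces]{A Refined Derived Torelli Theorem\\ for Enriques surfaces among all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enriques surfaces, derived categories, Torelli theorem, exceptional collections}
\subjclass[2020]{14F08, 14J28, 18G80}

\begin{abstract}
Let $X$ be an Enriques surface over an algebraically closed field of characteristic different from $2$. We prove that its Kuznetsov component has a Fourier--Mukai embedding into the derived category of a smooth projective surface $Y$ if and only if $Y$ is an iterated blow-up of $X$. Nothing else is assumed about $Y$, and the Kuznetsov component may be replaced by the orthogonal complement of any exceptional collection. Along the way we determine the structure of all exceptional collections on all Enriques surfaces.
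\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic different from $2$. An \emph{Enriques surface} over $k$ is the quotient $X$ of a K3 surface by a free involution. Its canonical bundle has order two, and every line bundle on it is exceptional.

The \emph{Derived Torelli Theorem} of Bridgeland--Maciocia \cite{BM} and Honigs--Lieblich--Tirabassi \cite{HLT} says that a smooth projective surface $Y$ with $\Db(Y)\cong\Db(X)$ is isomorphic to $X$. One may ask how much of $\Db(X)$ is needed for such a conclusion. An exceptional collection $\cE$ gives a semiorthogonal decomposition
\[
\Db(X)=\langle\Ku(X,\cE),\cE\rangle,\qquad \Ku(X,\cE):=\langle\cE\rangle^\perp,
\]
and we call $\Ku(X,\cE)$ the \emph{Kuznetsov component}. The basic example is Zube's collection of ten orthogonal line bundles on a generic Enriques surface \cite{Zu}.

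Li, Nuer, Stellari and Zhao \cite{LNSZ} proved that an equivalence $\Ku(X_1,\cE_1)\cong\Ku(X_2,\cE_2)$ of Fourier--Mukai type forces $X_1\cong X_2$, provided that each $\cE_i$ consists of ten orthogonal bundles. Li, Stellari and Zhao \cite{LSZ} extended this to all Enriques surfaces, for collections of line bundles linked by chains of $(-2)$-curves. In both results the second surface is assumed to be an Enriques surface, and the position of the Kuznetsov component in each derived category is prescribed. Our main result removes these assumptions.

\begin{ThmInt}\label{thm:A}
Let $X$ be an Enriques surface and let $\cE$ be any exceptional collection in $\Db(X)$. For a smooth projective surface $Y$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] there is a fully faithful exact functor $\Ku(X,\cE)\to\Db(Y)$ of Fourier--Mukai type;
\item[{\rm (ii)}] $Y$ is obtained from $X$ by a finite, possibly empty, sequence of blow-ups of points.
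\end{itemize}
\end{ThmInt}

In particular, (i) implies $Y\cong X$ whenever $Y$ is minimal. Taking $Y$ to be an Enriques surface recovers the Torelli theorems of \cite{LNSZ,LSZ}, now for arbitrary exceptional collections on both sides. No such statement holds in higher dimension: Ingalls and Kuznetsov \cite{IK} embed the Kuznetsov component of a general nodal Enriques surface into the derived category of a unirational threefold. We keep the two standing hypotheses of \cite{LNSZ,LSZ}, namely that the functor is of Fourier--Mukai type and that the characteristic is not $2$.

To treat an arbitrary $\cE$, we show that it has the same shape as the collections of line bundles in \cite[Proposition 3.5]{LNSZ}, even if its members are complexes. An object $S\in\Db(X)$ is \emph{spherical} if $S\otimes\omega_X\cong S$ and $\RHom(S,S)\cong k\oplus k[-2]$.

\begin{ThmInt}\label{thm:B}
Every exceptional collection on an Enriques surface is a union of mutually orthogonal subcollections $\{E_1,\dots,E_n\}$ such that, after shifting the $E_i$,
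\begin{itemize}
\item[{\rm (1)}] $\RHom(E_i,E_j)\cong k\oplus k[-1]$ for all $i<j$;
\item[{\rm (2)}] the cones $S_j$ of the non-zero morphisms $E_j\to E_{j+1}$ are spherical;
\item[{\rm (3)}] in the sequence $E_1,S_1,\dots,S_{n-1}$, the complex $\RHom$ from a term to a later one is $k[-1]$ if the two terms are consecutive, and is zero otherwise.
\end{itemize}
\end{ThmInt}

This is proved in Section \ref{sec:exc}. It follows from an inequality satisfied by every object of $\Db(X)$ (Proposition \ref{prop:ineq}).

\smallskip

The method of \cite{LNSZ,LSZ} is to extend the given functor across the exceptional objects. We know nothing about the complement of $\Ku(X,\cE)$ in $\Db(Y)$, so we argue differently. We project the skyscraper sheaf of the generic point of $Y$ to $\Ku(X,\cE)$, and work modulo the subcategory generated by $\cE$ and $\cE\otimes\omega_X$. Comparing the left and right projections singles out a direct summand, which lifts to an object $P\cong P\otimes\omega_X$ over $k(Y)$. All first order deformations of $P$ come from moving the point of $Y$. The main difficulty is to show that $P$ is not rigid and, in particular, not zero. For this we construct a family of objects of $\Ku(X,\cE)$ carrying a non-zero two-form, and compute that form on $Y$. A stable factor of $P$ then identifies $Y$ birationally with a moduli space of sheaves on $X$. This is carried out in Section \ref{sec:proof}.

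\smallskip

For embeddings of a whole derived category, related results are due to Li, Lin and Zhao \cite{LLZ}. They show that a target of the same dimension is birational to a Fourier--Mukai partner of the source, when the source is a K3 surface of Picard number one or has ample and effective canonical bundle.

Several of our tools come from elsewhere. The lifts from the quotient category are an instance of Jin's reduction of simple-minded collections \cite{Jin}. The two-form is Mukai's \cite{Mu84}, and our vanishing criterion for it is modelled on the arguments of Mumford \cite{Mum} and Bloch--Srinivas \cite{BS} for zero-cycles. The passage to stable factors uses Mukai's lemma \cite{Mu87}, as in \cite{HMS}. Our treatment of isotropic classes follows ideas of Mukai \cite{Mu87} and Yoshioka \cite{Yo}.

\section{Semiorthogonal decompositions and a vanishing result}\label{sec:gen}

This section contains the arguments that apply to any surface. Surfaces are smooth, projective and connected, and functors are $k$-linear and derived unless stated otherwise. We write $\Hom^p(U,V):=\Hom(U,V[p])$, and $\hom^p(U,V)$ for its dimension. We often omit shifts of morphisms. A subscript, as in $Z_L$, denotes extension of scalars.

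\subsection{Generalities}\label{subsec:gen}
On a surface $Z$, Serre duality is given by composition followed by the trace $\Tr\colon\Hom^2(U,U\otimes\omega_Z)\to H^2(Z,\omega_Z)=k$.

Let $X$ and $Y$ be surfaces and let $\cA\subseteq\Db(X)$ be admissible. Let $\beta\colon\cA\to\Db(Y)$ be fully faithful and \emph{of Fourier--Mukai type}, that is, isomorphic to the restriction of a functor with kernel in $\Db(X\times Y)$. It has a left adjoint $\beta^*$ and a right adjoint $\beta^!$. For $W\in\Db(Y)$, the composition $\beta\beta^!W\to W\to\beta\beta^*W$ defines a natural morphism
\[
c_W\colon\beta^!W\to\beta^*W.
\]
It is the identity of $F$ when $W=\beta F$. Next, for $F\in\cA$ we have natural isomorphisms
\begin{equation}\label{eq:e}
\begin{split}
\RHom(F,\beta^!(W\otimes\omega_Y))&\cong\RHom(W,\beta F[2])^\vee\\
&\cong\RHom(\beta^*W,F[2])^\vee\cong\RHom(F,\beta^*W\otimes\omega_X).
\end{split}
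\end{equation}
By Yoneda's lemma, they are induced by a natural morphism
\[
e_W\colon\beta^!(W\otimes\omega_Y)\to\beta^*W\otimes\omega_X
\]
in $\Db(X)$, whose cone lies in $\cA^\perp$.

\begin{Lem}\label{lem:transport}
Let $F\in\cA$, let $\varphi\colon F\to F\otimes\omega_X$ be a morphism, and set $G:=\beta F$. There is a morphism $\varphi_Y\colon G\to G\otimes\omega_Y$ with the following properties.
\begin{itemize}
\item[{\rm (1)}] $\Tr(\varphi_Y\circ\beta(h))=\Tr(\varphi\circ h)$ for all $h\in\Hom^2(F,F)$.
\item[{\rm (2)}] Let $\theta\colon W\to W\otimes\omega_Y$ be a morphism, and let $f,f_1\in\Hom^p(\beta^*W,F)$ have adjoints $\hat f,\hat f_1\in\Hom^p(W,G)$. If $\varphi_Y\circ\hat f=(\hat f_1\otimes\omega_Y)\circ\theta$, then
\[
\varphi\circ f\circ c_W=(f_1\otimes\omega_X)\circ e_W\circ\beta^!(\theta).
\]
\end{itemize}
\end{Lem}

\begin{proof}
Let $\varphi_Y$ correspond to $\varphi$ under \eqref{eq:e} with $W=G$. Then (1) holds, and $e_G\circ\beta^!(\varphi_Y)=\varphi$. For (2), apply $\beta^!$ to the given equality and compose with $e_G$. The claim follows because naturality gives $\beta^!(\hat f)=f\circ c_W$ and $e_G\circ\beta^!(\hat f_1\otimes\omega_Y)=(f_1\otimes\omega_X)\circ e_W$.
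\end{proof}

\begin{Rem}\label{rem:bc}
The functors $\beta$, $\beta^*$, $\beta^!$ are given by kernels, because the projections onto $\cA$ are \cite[Theorem 7.1]{Ku}. They therefore extend to any field over $k$, and to the regular ring $K\otimes_kL$ when $K$ and $L$ are finitely generated fields over $k$. The extended category $\cA$ is split-generated by objects defined over $k$, so $\beta$ remains fully faithful. Adjunction and relative Serre duality commute with flat base change. Hence so do $c$, $e$ and $\varphi\mapsto\varphi_Y$, and Lemma \ref{lem:transport} holds over these rings.
\end{Rem}

\subsection{Lifting objects from a Verdier quotient}\label{subsec:red}

\begin{Set}\label{setup}
Let $\cT=\Db(Z_L)$, for a surface $Z$ and a field $L\supseteq k$. Let $\cS$ be a finite set of objects, permuted up to isomorphism by $-\otimes\omega_Z$, such that
\begin{itemize}
\item[(a)] for $S,S'\in\cS$ we have $\hom^0(S,S')=\delta_{S,S'}$, and $\Hom^p(S,S')=0$ for $p<0$;
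\item[(b)] $\sum_{S,S'}m_Sm_{S'}\chi(S,S')>0$ for every non-zero $(m_S)\in\mathbb{R}_{\geq0}^{\cS}$.
\end{itemize}
\end{Set}

Let $\cN$ be the thick subcategory generated by $\cS$. Condition (a) says that $\cS$ is a \emph{simple-minded collection} in $\cN$. Thus $\cN$ has a bounded t-structure whose heart $\cH$ is the extension closure of $\cS$, and $\cH$ has finite length with simple objects $\cS$ \cite[Proposition 5.4]{KY}. Set
\[
\cZ:=\{M\in\cT:\Hom^p(S,M)=0\text{ for all }S\in\cS\text{ and all }p\neq1\}.
\]
By Serre duality, it is equivalent to require $\Hom^p(M,S)=0$ for all $S\in\cS$ and $p\neq1$.

\begin{Lem}\label{lem:approx}
Suppose that $\Hom^p(\cS,U)=0$ for $p<0$. Then there is a morphism $J\to U$, with $J\in\cH$, whose cone $U'$ satisfies $\Hom^p(\cS,U')=0$ for $p\leq0$. The statement with all arrows reversed also holds.
\end{Lem}

\begin{proof}
Consider the morphisms $J\to U$, with $J\in\cH$, whose cone $U'$ satisfies $\Hom^p(\cS,U')=0$ for $p<0$. One of them is $0\to U$. For each of them we have $\hom^0(S,J)\leq m:=\max_{S'\in\cS}\hom^0(S',U)$. If $J$ has length $\ell$, then
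\[
\chi(J,J)\leq\hom^0(J,J)+\hom^0(J,J\otimes\omega_Z)\leq2m\ell.
\]
By (b), $\chi(J,J)\geq\varepsilon\ell^2$ for a constant $\varepsilon>0$. So we can choose $J$ of maximal length.

Suppose that $f\colon S\to U'$ is non-zero, with $S\in\cS$. By (a), $\Hom^p(\cS,\Cone(f))=0$ for $p<0$. By the octahedral axiom, $\Cone(f)$ is the cone of a morphism $J'\to U$, where $J'$ is an extension of $S$ by $J$. This contradicts maximality. The dual statement has the dual proof.
\end{proof}

The equivalence $\cZ\cong\cT/\cN$ contained in the next statement is a case of \cite[Theorem 3.1]{Jin}. We give the proof because we also need to control degree $1$.

\begin{Prop}\label{prop:red}
In Setup \ref{setup}, the following hold.
\begin{itemize}
\item[{\rm (1)}] Every object of $\cT$ is isomorphic in $\cT/\cN$ to an object of $\cZ$.
\item[{\rm (2)}] For $M,M'\in\cZ$, the map $\Hom^p_\cT(M,M')\to\Hom^p_{\cT/\cN}(M,M')$ is bijective for $p\leq0$ and injective for $p=1$.
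\item[{\rm (3)}] Let $M,M'\in\cZ$ and $\xi\in\Hom^1_\cT(M,M')$. For all morphisms $f\colon U\to M$ and $g\colon M'\to V$ in $\cT/\cN$, the composition $g\circ\xi\circ f$ is the image of an element of $\Hom^1_\cT(U,V)$.
\end{itemize}
\end{Prop}

\begin{proof}
(1) Apply Lemma \ref{lem:approx} to successive shifts of an object $U$, starting from the lowest degree. This achieves $\Hom^p(\cS,U)=0$ for $p\leq0$. Then use the dual statement to achieve $\Hom^p(U,\cS)=0$ for $p\leq0$. Each step of the second kind replaces $U$ by the cocone of a morphism $U\to J[i]$ with $i\leq0$, so it preserves the first vanishing. By Serre duality, the resulting object is in $\cZ$.

(2) We have $\Hom(M,\cN^{\geq0})=0$ and $\Hom(\cN^{<0},M'[p])=0$ for $p\leq1$. Thus every morphism from $M$ to an object $N\in\cN$ lifts to $\tau_{<0}N$, and every composition $M\to N\to M'[p]$ vanishes. This proves injectivity.

Now let $p\leq0$. Write a morphism in the quotient as $s^{-1}f$, with $f\colon M\to V$, $s\colon M'[p]\to V$ and $N:=\Cone(s)\in\cN$. The composition $M\to V\to N$ lifts to $\tau_{<0}N$. The morphism $\tau_{<0}N\to N$ lifts to $V$, since $\Hom(\tau_{<0}N,M'[p+1])=0$. After subtracting from $f$ the resulting composition $M\to\tau_{<0}N\to V$, which is zero in the quotient, $f$ factors through $s$.

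(3) For $U,V\in\cT$, consider the composition
\[
\delta_{U,V}\colon\Hom^1_{\cT/\cN}(V,U\otimes\omega_Z)^\vee\to\Hom^1_{\cT}(V,U\otimes\omega_Z)^\vee\cong\Hom^1_\cT(U,V)\to\Hom^1_{\cT/\cN}(U,V).
\]
It is natural for morphisms of $\cT$ in each variable. Its source and target are functors on $\cT/\cN$, so it is also natural for morphisms of $\cT/\cN$. For $(U,V)=(M,M')$ the first arrow is surjective by (2), so the class of $\xi$ is in the image of $\delta_{M,M'}$. Hence $g\circ\xi\circ f$ is in the image of $\delta_{U,V}$, which factors through $\Hom^1_\cT(U,V)$.
\end{proof}

The next lemma produces objects of $\cN^\perp$. For $M\in\cZ$ set $d(M):=(\hom^1(S,M))_{S\in\cS}$. Let $M^+$ be the object of $\cZ$, unique up to isomorphism, which is isomorphic to $M[1]$ in $\cT/\cN$.

\begin{Lem}\label{lem:cancel}
In Setup \ref{setup}, assume that $\omega_Z$ is trivial, and let $M,M'\in\cZ$.
\begin{itemize}
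\item[{\rm (1)}] The entries of $d(M)$ and those of $d(M^+)$ have the same sum.
\item[{\rm (2)}] If $d(M')=d(M^+)$ and $\Hom(M,M')=0$, then some morphism $M'\to M^+$ has its cone in $\cN^\perp$.
\end{itemize}
\end{Lem}

\begin{proof}
Apply Lemma \ref{lem:approx} to $M[1]$. The long exact sequences show that the cone lies in $\cZ$, so we get a triangle $J\to M[1]\to M^+$. They also give, for $S\in\cS$,
\[
\Hom(S,J)\cong\Hom^1(S,M),\qquad\Hom^1(S,J)=0,\qquad\Hom^1(S,M^+)\cong\Hom^2(S,J)\cong\Hom(J,S)^\vee.
\]
So $d(M)$ and $d(M^+)$ record the multiplicities in the socle of $J$ and in its top $\bar J$, respectively. The middle equality and Serre duality show that $J$ is both injective and projective in $\cH$. Each indecomposable summand of $J$ therefore has simple socle and simple top, which gives (1).

For (2), the maps $\Hom(M',M^+)\to\Hom^1(M',J)\to\Hom^1(M',\bar J)$ are surjective, because $\Hom^2(M',M)=0$ and $\Hom^2(M',\cH)=0$. By Serre duality, composition identifies $\Hom^1(M',\bar J)$ with
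\[
\bigoplus_{S\in\cS}\Hom_L\big(\Hom^1(S,M'),\Hom^2(S,\bar J)\big).
\]
Moreover $\Hom^2(S,\bar J)\cong\Hom^2(S,J)\cong\Hom^1(S,M^+)$. So any family of linear maps $\Hom^1(S,M')\to\Hom^1(S,M^+)$ is induced by a morphism $M'\to M^+$. Choose these maps to be isomorphisms.
\end{proof}

\subsection{Traces of Kodaira--Spencer classes}\label{subsec:trace}
Let $Z$ be a surface and $L$ a finitely generated field over $k$. An object $U$ is \emph{rigid} if $\Hom^1(U,U)=0$.

\begin{Lem}\label{lem:rigid}
Every rigid object of $\Db(Z_L)$ is defined over $k$.
\end{Lem}

\begin{proof}
Extend the object to a perfect complex $\cP$ on $Z\times T$, where $T$ is a variety with function field $L$. For a general closed point $x\in T$, the restriction $\cP_x$ is rigid. Over $\OO_{T,x}$, the minimal free complex representing $\RHom(\cP_x\otimes_k\OO_{T,x},\cP)$ then has no term in degree $1$. Hence the identity of $\cP_x$ lifts to a morphism over $\OO_{T,x}$. This is an isomorphism because $Z$ is proper.
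\end{proof}

A derivation $\partial\in\Der_k(L)$ gives a second $L$-algebra structure $a\mapsto a+\partial(a)\epsilon$ on $L[\epsilon]/(\epsilon^2)$. Tensoring with the resulting bimodule gives a functorial self-extension of any complex $U$ on $Z_L$. Its class is the \emph{Kodaira--Spencer class} $\kappa_\partial(U)\in\Hom^1(U,U)$. It is $L$-linear in $\partial$ and natural in $U$. It is compatible with Fourier--Mukai functors defined over $k$, and it vanishes if $U$ is defined over a subfield killed by $\partial$. If $L=k(Z)$ and $z\in Z(L)$ is the tautological point, then $\partial\mapsto\kappa_\partial(\OO_z)$ is an isomorphism $\Der_k(L)\cong\Hom^1(\OO_z,\OO_z)$.

Fix $\partial_1,\partial_2\in\Der_k(L)$. A \emph{Higgs complex} is a pair consisting of $U\in\Db(Z_L)$ and a morphism $\varphi\colon U\to U\otimes\omega_Z$. It is a \emph{Higgs sheaf} if $U$ is a sheaf. We set
\[
t(U,\varphi):=\Tr\big(\varphi\circ\kappa_{\partial_1}(U)\circ\kappa_{\partial_2}(U)\big)\in L.
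\]

\begin{Lem}\label{lem:add}
The invariant $t$ is additive in short exact sequences of Higgs sheaves, and $t(U,\varphi)=\sum_i(-1)^it(H^i(U),H^i(\varphi))$.
\end{Lem}

\begin{proof}
In both cases $U$ has a finite filtration, and $\varphi$ lifts to the filtered derived category. So does $\kappa_\partial(U)$, being defined by an exact sequence of exact functors. The trace of a morphism in the filtered derived category is the sum of the traces on the graded pieces \cite[V.3.7]{Il}.
\end{proof}

Let $K:=k(Z)$ and $R:=K\otimes_kL$, and trivialize $\omega_Z$ over $K$ by a rational two-form $\theta$. A Higgs sheaf $(G,\varphi)$ on $Z_L$ restricts along the flat morphism $\Spec R\to Z_L$ to an $R[\lambda]$-module $G|_R$, on which $\lambda$ acts by $\varphi$. We call an $R[\lambda]$-module \emph{elementary} if it is killed by $\lambda$, or if it has the form $V\otimes_kL$ for a $K[\lambda]$-module $V$ of finite dimension over $K$.

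\begin{Prop}\label{prop:van}
If $G|_R$ has a finite filtration with elementary quotients, then $t(G,\varphi)=0$.
\end{Prop}

\begin{proof}
Suppose first that $G|_R=0$. Then $G$ is supported on $D_L$, for a proper closed subset $D\subset Z$ defined over $k$. Filtering $G$ by means of the ideals of the components of $D$, we may assume that $D$ is integral and that $G$ is an $\OO_{D_L}$-module. If $D$ is a point, then $G$ is defined over $k$ and $t=0$. If $D$ is a curve, let $\nu\colon C\to D$ be its normalization and let $G'$ be the underived pull-back of $G$. The morphism of Higgs sheaves $G\to\nu_*G'$ is an isomorphism away from the singular points of $D$, so both have the same $t$. The product $\kappa_{\partial_1}\kappa_{\partial_2}$ for $\nu_*G'$ comes from $\Hom^2_{C_L}(G',G')=0$. So again $t=0$.

In general, the preimage in $G$ of an $R[\lambda]$-submodule of $G|_R$ is a Higgs subsheaf restricting to that submodule. Applying this to the graph of an isomorphism $G_1|_R\cong G_2|_R$, and using the first paragraph, we see that $t(G,\varphi)$ depends only on the $R[\lambda]$-module $G|_R$. Applying it to the given filtration, we reduce to the case where $G|_R$ is elementary.

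If $\lambda$ acts by zero, then $t(G,\varphi)=t(G,0)=0$. Otherwise $G|_R\cong V\otimes_kL$. Let $\lambda^n+\sum_ia_i\lambda^{n-i}$ be the characteristic polynomial of $V$. The rational pluricanonical forms $a_i\theta^i$ become regular on $Z_L$: they are the coefficients of the characteristic polynomial of $\varphi$ on $G$ modulo torsion, which is locally free outside finitely many points. Hence they are regular on $Z$. Choose a coherent subsheaf $V_0$ of the constant sheaf $V$ on $Z$, with generic fibre $V$. By Cayley--Hamilton, $\sum_{i<n}(\lambda\theta)^i(V_0\otimes\omega_Z^{-i})$ is a Higgs sheaf on $Z$ with generic fibre $V$. Its extension to $L$ has the same $t$ as $G$, and its Kodaira--Spencer classes vanish.
\end{proof}

\section{The geometric setting}\label{sec:geom}

From now on $X$ is an Enriques surface, $\pi\colon\tX\to X$ is its K3 cover, and $\iota$ is the covering involution. We abbreviate $U\otimes\omega_X$ to $U\omega$, and fix trivializations of $\omega_X^2$ and $\pi^*\omega_X$. By Riemann--Roch the Euler form $\chi$ is symmetric, and $\chi(U,U)\equiv\operatorname{rk}U\pmod2$. Stability of sheaves means Gieseker stability with respect to an ample class $H$.

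\begin{Thm}[{\cite[Proposition 6.1]{BM}, \cite[Theorem 1.1]{HLT}}]\label{thm:DT}
A surface whose derived category is equivalent to $\Db(X)$ is isomorphic to $X$.
\end{Thm}

\subsection{Mukai's lemma on Enriques surfaces}
Over any extension of $k$, consider two triangles $U_i'\to U_i\to U_i''$ on $X$ such that
\begin{equation}\label{eq:mukai}
\Hom^p(U'_i,U''_j)=\Hom^p(U'_i,U''_j\omega)=0\qquad\text{for }p\leq0\text{ and }i,j\in\{1,2\}.
\end{equation}
When the two triangles coincide, we speak of a \emph{Mukai triangle}. Let $C$ be the cocone of $\RHom(U_1,U_2)\to\RHom(U'_1,U''_2)$. The map $H^p(C)\to\Hom^p(U_1,U_2)$ is bijective for $p\leq0$ and injective for $p=1$. There is a long exact sequence
\begin{equation}\label{eq:les}
\Hom^p(U''_1,U'_2)\to H^p(C)\to\Hom^p(U'_1,U'_2)\oplus\Hom^p(U''_1,U''_2)\to\Hom^{p+1}(U''_1,U'_2),
\end{equation}
and $\Hom^p(U''_1,U'_2)=0$ for $p\geq2$ by Serre duality.

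\begin{Lem}\label{lem:mukai}
{\rm (1)} Under \eqref{eq:mukai} we have $\hom^1(U'_1,U'_2)+\hom^1(U''_1,U''_2)\leq\hom^1(U_1,U_2)$.

{\rm (2)} Let $U'\to U\to U''$ be a Mukai triangle. If every element of $\Hom^1(U,U)$ is a Kodaira--Spencer class, then the same holds for $U'$ and $U''$.
\end{Lem}

\begin{proof}
The middle map in \eqref{eq:les} is surjective for $p=1$, which gives (1). For (2), denote the morphism $U'\to U$ by $u$ and let $\xi'\in\Hom^1(U',U')$. By the same surjectivity, $u\circ\xi'=\xi\circ u$ for some $\xi=\kappa_\partial(U)$. Hence $u\circ\xi'=u\circ\kappa_\partial(U')$. Since $\Hom(U',U'')=0$, we get $\xi'=\kappa_\partial(U')$. The case of $U''$ is dual.
\end{proof}

Mukai triangles arise from truncations of complexes, from the filtration of a sheaf by dimension of support, and from Harder--Narasimhan filtrations. There is one more source. Work in the abelian category of semistable sheaves with a given reduced Hilbert polynomial, and call an object \emph{isotypic of type $V$} if each of its stable factors is $V$ or $V\omega$. The maximal isotypic subobject of a given type defines a Mukai triangle, and so does the maximal isotypic quotient.

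\begin{Lem}\label{lem:stable}
Let $V$ be a stable sheaf on $X$ with $\chi(V,V)>0$. Then $\Hom^1(V,V)=\Hom^1(V,V\omega)=0$. Moreover, $\chi(V,V)=1$ if $V\not\cong V\omega$, and $\chi(V,V)=2$ if $V\cong V\omega$.
\end{Lem}

\begin{proof}
If $V\not\cong V\omega$, then $\chi(V,V)=1-\hom^1(V,V)$. If $V\cong V\omega$, then $\chi(V,V)=2-\hom^1(V,V)$. This number is even, because comparing determinants shows that the rank is even. In both cases $V$ is rigid, and $\Hom^1(V,V\omega)$ is dual to $\Hom^1(V,V)$.
\end{proof}

\subsection{Two-dimensional moduli spaces}
For a numerical class $v$, let $\bM_H(v)$ be the projective moduli space of semistable sheaves on $X$ of class $v$ \cite{HL,La}. We say that $H$ is \emph{$v$-general} if all stable factors of all such sheaves have classes proportional to $v$. Such an $H$ exists unless $v$ is the class of a one-dimensional sheaf with Euler characteristic zero. In positive rank, see \cite[Section 4.C]{HL}. In dimension one, a factor has only finitely many possible classes, and each non-proportional one excludes at most a hyperplane of polarizations.

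We use the following form of \cite[Theorems 5.1 and 5.4]{Br} and \cite[Theorem 3.2.1]{Ca}. Suppose that a connected component of a moduli space of stable sheaves on a surface $Z$ is a smooth projective surface, and that its members are pairwise orthogonal and invariant under $-\otimes\omega_Z$. Then the universal family, possibly twisted, induces an equivalence with $\Db(Z)$. Characteristic zero is used in those proofs only for the injectivity of the Kodaira--Spencer map, which is automatic here (see also \cite[Section 6]{FHV}).

\begin{Lem}\label{lem:K3}
Let $Z$ be a K3 surface with any polarization. Let $w$ be the class of a stable sheaf of positive dimension with $\chi(w,w)=0$. If there is a stable sheaf of class $aw$ with $0<a\leq2$, then $a=1$. The moduli space of stable sheaves of class $w$ is an open subset of a K3 surface.
\end{Lem}

\begin{proof}
We use stability twisted by a class $B\in\mathrm{NS}(Z)_{\mathbb{Q}}$, defined by the polynomial $\chi(V(nH+B))$ as in \cite{MW}. Only finitely many classes $aw$ are involved. For $B$ small and general, and for sheaves of these classes, stable implies $B$-stable, $B$-semistable implies semistable, and all $B$-stable factors have classes proportional to $w$.

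Let $a_0>0$ be minimal such that a $B$-semistable sheaf of class $a_0w$ exists. All such sheaves are $B$-stable. They form a separated open subspace of finite type in the algebraic space of simple sheaves. It is proper by Langton's argument \cite[Section 2.B]{HL}, and it is smooth and symplectic of dimension two \cite{Mu84}. Hence it is projective. By the criterion above, a connected component $\bM'$ is a twisted Fourier--Mukai partner of $Z$, and therefore a K3 surface.

A $B$-stable sheaf of class $aw$ that is not a point of $\bM'$ is orthogonal to every member of $\bM'$, since $\Hom^0$, $\Hom^2$ and $\chi$ vanish. This is impossible, because these members form a spanning class. Both claims follow.
\end{proof}

\begin{Prop}\label{prop:moduli}
Let $\chi(v,v)=0$ and let $H$ be $v$-general. Let $\bM\subseteq\bM_H(v)$ be an integral closed subscheme of dimension two. Assume that its generic point is represented by a geometrically stable sheaf $U$ on $X_{k(\bM)}$ with $U\cong U\omega$. Then either $\bM\cong X$ or $\bM$ is rational.
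\end{Prop}

\begin{proof}
By semicontinuity, every stable $V\in\bM$ satisfies $V\cong V\omega$, hence $\hom^1(V,V)=2$. So $\bM_H(v)$ is smooth at $V$ and coincides with $\bM$ near $V$.

Suppose that all points of $\bM$ are stable. The obstruction to a universal family lies in $\mathrm{Br}(\bM)\subseteq\mathrm{Br}(k(\bM))$, and it vanishes because $U$ exists. Distinct members of $\bM$ are orthogonal. Thus $\Db(\bM)\cong\Db(X)$, and $\bM\cong X$ by Theorem \ref{thm:DT}.

Suppose instead that $\bM$ has a strictly semistable point. Then $U$ has positive dimension, and there is a stable sheaf of class $bv$ for some $0<b<1$. Set $w:=\frac12\pi^*v$. We first lift to $\tX$ an arbitrary stable sheaf $V$ of class $av$, where $a\in\{b,1\}$ (compare \cite{Yo}). The sheaf $\pi^*V$ is $\pi^*H$-polystable, since its Harder--Narasimhan filtration and its socle descend to $X$. Its endomorphism algebra is $\End(V)\oplus\Hom(V,V\omega)$. So there are two cases.
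\begin{itemize}
\item[(I)] $V\not\cong V\omega$, and $\pi^*V$ is stable of class $2aw$.
\item[(II)] $V\cong V\omega$, and $V\cong\pi_*V'$ with $V'$ stable and $V'\not\cong\iota^*V'$.
\end{itemize}
In case (II), $V'$ is rigid for only finitely many $V$. Indeed, the sheaves $V'$ form a bounded family, and a rigid stable sheaf on $\tX$ is determined by its class. If $V'$ is not rigid, then $\hom^1(V',V')\geq2$ because this number is even. Since
\[
2=\hom^1(V,V)=\hom^1(V',V')+\hom^1(\iota^*V',V'),
\]
we get $\chi(V',V')=\chi(\iota^*V',V')=0$. The divisor class $c_1(V')-\iota^*c_1(V')$ then has square zero and is orthogonal to $\pi^*H$, so it vanishes. Hence $V'$ has class $aw$.

Taking $a=1$, we see that a general point of $\bM$ is the push-forward of a stable sheaf of class $w$. By Lemma \ref{lem:K3}, the stable sheaves of class $w$ form an open subset of a K3 surface $\bM'$. The birational involution $\iota^*$ of $\bM'$ is regular, and it is not the identity by (II). The dominant rational map $\pi_*\colon\bM'\dashrightarrow\bM$ has the $\iota^*$-orbits as general fibres, and its differential $\Hom^1(V',V')\to\Hom^1(V,V)$ is injective. So $\bM$ is birational to $\bM'/\iota^*$.

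Now take $a=b$. At a stable point $V$, the space $\bM_H(bv)$ has dimension at least $\hom^1(V,V)-\hom^2(V,V)=1$, so there are infinitely many such $V$. By Lemma \ref{lem:K3} there is no stable sheaf of class $bw$. Hence all but finitely many $V$ fall under (I), and by the same lemma their pull-backs are points of $\bM'$. So $\iota^*$ has infinitely many fixed points, and it fixes a curve. It therefore acts by $-1$ on the symplectic form and has no isolated fixed points. The quotient is smooth, has $H^1(\OO)=0$, and its anti-bicanonical class is that of the non-empty branch curve. By Castelnuovo's criterion it is rational.
\end{proof}

\section{Exceptional collections on Enriques surfaces}\label{sec:exc}

In this section we prove Theorem \ref{thm:B} and deduce that Section \ref{subsec:red} applies to every exceptional collection on $X$. For $U\in\Db(X)$ set
\[
h(U):=\sum_{p\leq0}(-1)^p\hom^p(U,U),\qquad q(U):=2h(U)-\chi(U,U).
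\]

\begin{Prop}\label{prop:ineq}
We have $q(U)\geq0$ for every $U\in\Db(X)$. If $q(U)=0$, then $U\cong U\omega$.
\end{Prop}

\begin{proof}
Let $U'\to U\to U''$ be a Mukai triangle with connecting morphism $\gamma\in\Hom^1(U'',U')$, and assume the statement for $U'$ and $U''$. Consider the map
\[
\rho\colon\End(U')\oplus\End(U'')\to\Hom^1(U'',U'),\qquad(f,g)\mapsto f\gamma-\gamma g.
\]
The part of \eqref{eq:les} ending with $\rho$ gives
\[
h(U)=h(U')+h(U'')+\chi(U'',U')+\dim\operatorname{coker}\rho.
\]
Since $\chi$ is symmetric, it follows that
\[
q(U)=q(U')+q(U'')+2\dim\operatorname{coker}\rho\geq0.
\]
If $q(U)=0$, then $U'\cong U'\omega$, $U''\cong U''\omega$ and $\rho$ is surjective. The last condition implies that $\gamma$ has an open orbit in $\Hom^1(U'',U')$ under $\Aut(U')\times\Aut(U'')$. The same holds for $\gamma\otimes\omega_X$, viewed in this vector space through the two isomorphisms. Two open orbits meet, so $U\cong U\omega$.

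Using the Mukai triangles listed after Lemma \ref{lem:mukai}, we are reduced to a non-zero semistable sheaf $U$ which is isotypic of type $V$. If $\chi(V,V)\leq0$, then $q(U)\geq2$. Otherwise Lemma \ref{lem:stable} applies. If $V\not\cong V\omega$, then $U\cong V^{\oplus a}\oplus(V\omega)^{\oplus b}$ and $q(U)=(a-b)^2$. If $V\cong V\omega$, then $U\cong V^{\oplus a}$ and $q(U)=0$. The statement holds in each case.
\end{proof}

\begin{Prop}\label{prop:pair}
Let $E,F\in\Db(X)$ be exceptional, with $\RHom(F,E)=0$ and $\RHom(E,F)\neq0$. After shifting $F$, we have $\RHom(E,F)\cong k\oplus k[-1]$, and the cone of a non-zero morphism $E\to F$ is spherical.
\end{Prop}

\begin{proof}
Shift $F$ so that $\RHom(E,F)=k^n\oplus W$, with $n\geq1$ and $W$ concentrated in positive degrees. Let $S$ be the cone of the evaluation morphism $E^{\oplus n}\to F$. Then $\RHom(F,S)=k$ and $\RHom(E,S)=W$, so
\[
\RHom(S,S)\cong k\oplus W^{\oplus n}[-1].
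\]
In particular $h(S)=1$. Since $\chi(E,F)=\chi(F,E)=0$, we have $\chi(S,S)=1+n^2$, and hence $q(S)=1-n^2$. Proposition \ref{prop:ineq} gives $n=1$ and $S\cong S\omega$. Serre duality now reads $\hom^p(S,S)=\hom^{2-p}(S,S)$, which forces $W\cong k[-1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Serre duality, an object is left orthogonal to a spherical object if and only if it is right orthogonal to it. Let $E,F,G$ be three members of the collection, in this order.

If $\RHom(E,F)\neq0$, then $G$ is left orthogonal to the spherical cone of Proposition \ref{prop:pair}, hence orthogonal to it on both sides. So $\RHom(E,G)$ and $\RHom(F,G)$ agree up to shift. Similarly, if $\RHom(F,G)\neq0$, then $\RHom(E,F)$ and $\RHom(E,G)$ agree up to shift. Hence it never happens that exactly two of the three pairs are non-orthogonal. Non-orthogonality is therefore an equivalence relation, and its classes are the required subcollections.

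Let $\{E_1,\dots,E_n\}$ be one of them. Applying Proposition \ref{prop:pair} to consecutive pairs gives (2), and shows that $\RHom(E_j,S_j)\cong k[-1]$. As above, $S_j$ is orthogonal to $E_i$ for $i\neq j,j+1$. This gives (1) by induction on $j$. It also gives $\RHom(S_i,S_j)\cong\RHom(E_{i+1},S_j)$ for $i<j$, and (3) follows.
\end{proof}

\begin{Cor}\label{cor:smc}
Let $\cE$ be an exceptional collection on $X$. There are sets $\cS\subset\Db(X)$ and $\widetilde\cS\subset\Db(\tX)$ as in Setup \ref{setup}, generating thick subcategories $\cN$ and $\widetilde\cN$, such that $\cE\subset\cN$ and $\pi^*\cN\subseteq\widetilde\cN$.
\end{Cor}

\begin{proof}
Distinct subcollections in Theorem \ref{thm:B} remain orthogonal after twisting one of them by $\omega_X$, and hence after pulling back to $\tX$. So it suffices to treat one of them.

Take $\cS:=\{E_1,E_1\omega,S_1,\dots,S_{n-1}\}$. Condition (a) follows from Theorem \ref{thm:B} and Serre duality. The numerical classes $e_i$ of the $E_i$ are orthonormal for $\chi$, and the members of $\cS$ have classes $e_1,e_1,e_2-e_1,\dots,e_n-e_{n-1}$. This gives (b).

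Recall that $\RHom(\pi^*U,\pi^*V)\cong\RHom(U,V)\oplus\RHom(U,V\omega)$. Hence $\pi^*E_1$ is spherical, and $\pi^*S_j$ is rigid with endomorphism algebra $k[x]/(x^2-1)\cong k\times k$. So $\pi^*S_j$ is a sum of two orthogonal spherical objects $S'_j$ and $S''_j$, each with push-forward $S_j$. By adjunction and Theorem \ref{thm:B}(3), we can label them so that
\[
\widetilde\cS:=\{S'_{n-1},\dots,S'_1,\pi^*E_1,S''_1,\dots,S''_{n-1}\}
\]
has $\RHom\cong k[-1]$ between consecutive terms and $\RHom=0$ between other distinct terms. Thus (a) holds. The matrix of $\chi$ is the Cartan matrix of type $A_{2n-1}$, which gives (b).
\end{proof}

These properties persist over any extension of $k$, and we keep the same notation there. For an object $F'$ on $\tX$, the trivialization of $\pi^*\omega_X$ gives an isomorphism $\varphi_{F'}\colon\pi_*F'\to(\pi_*F')\omega$. The next result provides the family mentioned in the introduction.

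\begin{Prop}\label{prop:family}
There are a finitely generated field $L$ over $k$, derivations $\partial_1,\partial_2\in\Der_k(L)$, and an object $F'\in\Db(\tX_L)$ such that $\pi_*F'\in\cN^\perp$ and $t(\pi_*F',\varphi_{F'})\neq0$.
\end{Prop}

\begin{proof}
We apply Section \ref{subsec:red} to $\widetilde\cS$. Over $k(\tX)$, let $M_0\in\cZ$ be isomorphic modulo $\widetilde\cN$ to the skyscraper sheaf of the tautological point, and set $M_{a+1}:=M_a^+$. By Lemma \ref{lem:cancel}(1), the vectors $d(M_a)$ take finitely many values. So there is a $b$ such that $d(M_b)=d(M_a^+)$ for infinitely many $a$.

Let $L:=k(\tX\times\tX)$, with tautological points $x_1,x_2\in\tX(L)$. Denote by $M_a^{(i)}$ the extension of $M_a$ to $L$ through the $i$-th projection. Proposition \ref{prop:red}(2) gives
\[
\Hom(M_a^{(1)},M_b^{(2)})\cong\Hom^{b-a}(M_0^{(1)},M_0^{(2)})=0\qquad\text{for }a\gg0.
\]
By Lemma \ref{lem:cancel}(2), for a suitable $a$ there is a morphism $M_b^{(2)}\to M_{a+1}^{(1)}$ whose cone $F'$ lies in $\widetilde\cN^\perp$. Then $\pi_*F'\in\cN^\perp$ by adjunction.

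Let $\partial_1,\partial_2$ be a basis of the derivations of $L$ that kill the function field of the second factor. By Lemma \ref{lem:add}, the function $U\mapsto t(\pi_*U,\varphi_U)$ factors through $K_0(\tX_L)$. The class of $F'$ is $\pm[\OO_{x_1}]\pm[\OO_{x_2}]$ plus a combination of classes of members of $\widetilde\cS$. These members and $\OO_{x_2}$ have zero Kodaira--Spencer classes for $\partial_1$ and $\partial_2$. For $\pi_*\OO_{x_1}=\OO_{\pi(x_1)}$, the two Kodaira--Spencer classes form a basis of $\Hom^1$, so their product spans $\Hom^2$. By Serre duality, the contribution of $\OO_{x_1}$ is non-zero.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\cA:=\Ku(X,\cE)$, and let $\beta\colon\cA\to\Db(Y)$ be fully faithful and of Fourier--Mukai type, where $Y$ is a surface. Take $\cS$ and $\cN$ as in Corollary \ref{cor:smc}. We write $\cT$ for the derived category of $X$ over the field under consideration. Note that
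\[
\cA^\perp=\langle\cE\rangle\otimes\omega_X\subseteq\cN\qquad\text{and}\qquad\cN^\perp\subseteq\cA.
\]

\subsection{Projecting the generic point}
Let $K:=k(Y)$ and let $y\in Y(K)$ be the tautological point. Fix a non-zero rational two-form on $Y$. It gives an isomorphism $\theta\colon\OO_y\to\OO_y\otimes\omega_Y$. In $\Db(X_K)$, set
\[
Q:=\beta^*\OO_y,\qquad Q':=\beta^!\OO_y,\qquad c:=c_{\OO_y}\colon Q'\to Q,\qquad e:=e_{\OO_y}\circ\beta^!(\theta)\colon Q'\to Q\omega.
\]
The cone of $e$ lies in $\cA^\perp$, so $e$ is invertible in $\cT/\cN$. Choose $M\in\cZ$ and an isomorphism $M\cong Q$ in $\cT/\cN$. By Proposition \ref{prop:red}(2), the composition $c\circ e^{-1}$ corresponds to a morphism
\[
\psi\colon M\omega\to M
\]
in $\Db(X_K)$. Fitting's lemma gives a decomposition $M=P\oplus M_{\mathrm{nil}}$ such that $\psi\circ(\psi\otimes\omega_X)$ is invertible on $P$ and nilpotent on $M_{\mathrm{nil}}$. The morphism $\psi$ respects this decomposition, and it restricts to an isomorphism $\psi_P\colon P\omega\to P$.

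\begin{Def}
An object $U\in\Db(X_K)$ is \emph{versal} if
\begin{itemize}
\item[(V1)] the map $\Der_k(K)\to\Hom^1(U,U)$, $\partial\mapsto\kappa_\partial(U)$, is surjective;
\item[(V2)] for any two distinct $k$-embeddings $y_1,y_2$ of $K$ into a field, the corresponding extensions of scalars satisfy $\Hom^1(U_{y_1},U_{y_2})=0$.
\end{itemize}
\end{Def}

\begin{Prop}\label{prop:versal}
The object $P$ is versal.
\end{Prop}

\begin{proof}
In $\cT/\cN$, let $u\colon P\to Q$ and $r\colon Q\to P$ be the inclusion and the projection. We have $u=c\circ g$, where $g:=e^{-1}\circ(u\otimes\omega_X)\circ\psi_P^{-1}\colon P\to Q'$.

Let $y_1,y_2\colon K\to\Omega$ be two embeddings, possibly equal. We view them as $\Omega$-points of $Y$, and use the subscripts $1$ and $2$ for the two extensions of scalars. Let $\xi\in\Hom^1(P_1,P_2)$. By Proposition \ref{prop:red}(3), the composition $g_2\circ\xi\circ r_1$ lifts to some $\zeta\in\Hom^1(Q_1,Q'_2)$. This is a morphism in $\cA$, so we can form the composition
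\[
z\colon\OO_{y_1}\to\beta Q_1\xrightarrow{\beta(\zeta)}\beta Q'_2[1]\to\OO_{y_2}[1]
\]
with the unit and the counit. The definition of $c$ gives $\beta^*(z)=c_2\circ\zeta$. Hence in $\cT/\cN$ we have
\[
\xi=r_2\circ\beta^*(z)\circ u_1.
\]

If $y_1\neq y_2$, then $z=0$, and $\xi=0$ by Proposition \ref{prop:red}(2). This is (V2). If $\Omega=K$ and $y_1=y_2=y$, then $z=\kappa_\partial(\OO_y)$ for some $\partial$, so $\beta^*(z)=\kappa_\partial(Q)$. The natural transformation $\kappa_\partial$ descends to $\cT/\cN$, where we obtain $\xi=r\circ\kappa_\partial(Q)\circ u=\kappa_\partial(P)$. By Proposition \ref{prop:red}(2) this equality holds in $\cT$, which is (V1).
\end{proof}

\begin{Prop}\label{prop:nonrigid}
The object $P$ is not rigid.
\end{Prop}

\begin{proof}
Take $L$, $\partial_1$, $\partial_2$ and $F'$ from Proposition \ref{prop:family}. Set $F:=\pi_*F'\in\cN^\perp\subseteq\cA$, $\varphi:=\varphi_{F'}$ and $G:=\beta F$. Since $\beta$ preserves Kodaira--Spencer classes, Lemma \ref{lem:transport}(1) gives
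\begin{equation}\label{eq:nonzero}
t(G,\varphi_Y)=t(F,\varphi)\neq0.
\end{equation}

We now compute the $R[\lambda]$-modules $H^i(G)|_R$, where $R:=K\otimes_kL$. The point $y$ defines a section of $Y_R\to\Spec R$. Duality for this section, with $\omega_Y$ trivialized by the chosen two-form, gives the first isomorphism in
\begin{align*}
H^i(G)|_R&\cong\Hom^{i+2}_{Y_R}((\OO_y)_R,G_R)\cong\Hom^{i+2}_{X_R}(Q_R,F_R)\\
&\cong\Hom^{i+2}_{X_R}(M_R,F_R)\cong\Hom^{i+2}_{\tX_R}(\pi^*M_R,F'_R).
\end{align*}
The second and the fourth are adjunctions. The third holds because $\RHom(\cS,F)=0$, so that the functor $U\mapsto\Hom^{i+2}(U_R,F_R)$ on $\Db(X_K)$ factors through $\cT/\cN$.

By Lemma \ref{lem:transport}(2) and Remark \ref{rem:bc}, $\lambda$ sends $f\in\Hom^{i+2}(Q_R,F_R)$ to an element $f_1$ with $(f_1\otimes\omega_X)\circ e=\varphi\circ f\circ c$. On $M$ this reads $f_1\otimes\omega_X=\varphi\circ f\circ\psi$. Therefore $\lambda$ acts on the last module by precomposition with $\pi^*\psi$, viewed as an endomorphism of $\pi^*M$ through the trivialization of $\pi^*\omega_X$.

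The summand corresponding to $M_{\mathrm{nil}}$ is killed by a power of $\lambda$, so it has a filtration with elementary quotients. Suppose that $P$ is rigid, possibly zero. By Lemma \ref{lem:rigid}, $P\cong(P_0)_K$ for some $P_0\in\Db(X)$. Let $\Lambda:=\End(\pi^*P_0)$, a finite-dimensional $k$-algebra. The summand corresponding to $P$ is
\[
K\otimes_kW,\qquad\text{where }W:=\Hom^{i+2}_{\tX_L}((\pi^*P_0)_L,F'),
\]
and $\lambda$ acts on it by the element $\pi^*\psi_P\in K\otimes_k\Lambda$. Here $W$ is a right $\Lambda\otimes_kL$-module of finite length. Since $k$ is algebraically closed, its composition factors have the form $W_j\otimes_kL$, for simple $\Lambda$-modules $W_j$. Hence $K\otimes_kW$ is filtered by the elementary modules $(K\otimes_kW_j)\otimes_kL$.

Proposition \ref{prop:van} now applies to every $H^i(G)$. By Lemma \ref{lem:add} we get $t(G,\varphi_Y)=0$, which contradicts \eqref{eq:nonzero}.
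\end{proof}

\subsection{Passing to a stable sheaf}

\begin{Prop}\label{prop:sheaf}
There is a versal sheaf $U$ on $X_K$, of class $v$, such that $U\cong U\omega$, $\chi(v,v)=0$, and $U$ is geometrically stable for a $v$-general polarization.
\end{Prop}

\begin{proof}
Call a Higgs complex $(U,\varphi)$ on $X_K$ \emph{good} if $U$ is versal, $\varphi$ is an isomorphism, and $t(U,\varphi)\neq0$ for some $\partial_1,\partial_2\in\Der_k(K)$. By Serre duality, the form $(\xi,\xi')\mapsto\Tr(\psi_P^{-1}\circ\xi\circ\xi')$ on $\Hom^1(P,P)$ is non-degenerate. So $(P,\psi_P^{-1})$ is good by Propositions \ref{prop:versal} and \ref{prop:nonrigid}.

Let $(U,\varphi)$ be good, and let $U'\to U\to U''$ be a truncation triangle or a short exact sequence of sheaves. Assume that any two of its extensions of scalars to a common field satisfy \eqref{eq:mukai}. Then $\varphi$ induces isomorphisms $U'\cong U'\omega$ and $U''\cong U''\omega$, and $U'$ and $U''$ are versal by Lemma \ref{lem:mukai}. By Lemma \ref{lem:add}, one of them is good. The assumption holds for truncations, for the filtration by dimension, and for Harder--Narasimhan filtrations.

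In particular, good pure sheaves exist. Choose one, $U$, of minimal multiplicity with respect to a fixed polarization. Twisting by a line bundle, we may assume that $\chi(U)\neq0$. Let $v$ be its class and let $H$ be $v$-general. By minimality, $U$ is $H$-semistable. Below, subobjects and quotients are taken among semistable sheaves with the same reduced Hilbert polynomial as $U$.

We claim that $U_{\bar K}$ has no stable subobject or quotient $V$ with $\chi(V,V)>0$. By Lemmas \ref{lem:stable} and \ref{lem:rigid}, such a $V$ is defined over $k$. If it is a subobject, then $\Hom(V_K,U)\neq0$. Let $U'\subseteq U$ be the maximal subobject which is an iterated extension of copies of $V_K$ and $V_K\omega$. It is a direct sum of such copies, so it is defined over $k$. Hence it is not good, and the sequence $U'\to U\to U/U'$ satisfies the assumption above. So $U/U'$ is good, against minimality. The case of a quotient is dual.

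We now work over $\bar K$. Let $V$ be a stable subobject of $U$, and let $U'$ be the maximal isotypic subobject of type $V$. Then $U'\cong U'\omega$, and $\chi(U',U')\leq0$ by the claim. Thus
\begin{equation}\label{eq:two}
\hom^1(U',U')=2\hom^0(U',U')-\chi(U',U')\geq2.
\end{equation}
If $U'':=U/U'$ is non-zero, the same bound holds for a non-zero maximal isotypic quotient of $U''$. Two applications of Lemma \ref{lem:mukai}(1) then give $\hom^1(U,U)\geq4$. But $\hom^1(U,U)\leq2$ by (V1).

So $U=U'$, and \eqref{eq:two} gives $\hom^0(U,U)=1$ and $\chi(U,U)=0$. Since $U\cong U\omega$ is isotypic, $V$ is also a quotient of $U$. The composition $U\to V\to U$ is non-zero, hence invertible. Therefore $U=V$ is stable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
If (ii) holds, then the pull-back $\Db(X)\to\Db(Y)$ is a fully faithful Fourier--Mukai functor, and (i) follows.

Assume (i), and take $U$, $v$ and $H$ from Proposition \ref{prop:sheaf}. We have $\hom^1(U,U)=2$, so the map in (V1) is bijective. Let $\bM\subseteq\bM_H(v)$ be the closure of the image of the classifying morphism $\Spec K\to\bM_H(v)$, with its reduced structure. Then $k(\bM)\subseteq K$, and we claim that equality holds.

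If $K$ were not a purely inseparable algebraic extension of $k(\bM)$, it would have two distinct $k(\bM)$-embeddings $y_1,y_2$ into an algebraically closed field. Then $U_{y_1}\cong U_{y_2}$, so $\hom^1(U_{y_1},U_{y_2})=2$, against (V2). If the extension were purely inseparable and non-trivial, there would be a non-zero derivation $\partial$ of $K$ over $k(\bM)$. The class $\kappa_\partial(U)$ is the image of $\partial$ under the differential of the classifying morphism, so it would vanish. This contradicts the bijectivity in (V1). Hence $K=k(\bM)$, and by Proposition \ref{prop:moduli} the surface $Y$ is either birational to $X$ or rational.

It remains to exclude the second possibility. The class $\eta:=[\omega_X]-[\OO_X]\in K_0(X)$ is non-zero, since its determinant is non-trivial. It is nilpotent and satisfies $\eta^2=-2\eta$, so it is torsion. As $K_0(X)$ is the direct sum of $K_0(\cA)$ and a free group, $K_0(\cA)$ has non-trivial torsion. The map $K_0(\cA)\to K_0(Y)$ is injective, because $\beta^*\beta\cong\mathrm{id}$. The Grothendieck group of a rational surface is free, so $Y$ is not rational.

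Thus $Y$ is birational to $X$. Since $X$ is the unique minimal surface in its birational class, $Y$ is an iterated blow-up of $X$.\qed

\end{document}
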